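\documentclass[11pt]{article}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}

\title{\bf Three Bidders Suffice:\\ A Short Hardness Proof for Second-Price Ad Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In the {\em Second-Price Ad Auctions} problem, a search engine sells
  a sequence of $m$ keywords to bidders with budgets, choosing for each
  keyword a winner and a second bidder who sets the price. Azar,
  Birnbaum, Karlin and Nguyen proved that if no bid exceeds a $1/c$
  fraction of its bidder's budget, then the optimal revenue is NP-hard
  to approximate to a factor of $m/c'$, for every constant $c'>c$.

  We give a simpler proof of this theorem, by a direct reduction from
  SUBSET SUM. The main observation is that a single second-price
  auction can test whether a remaining budget is {\em exactly} equal to
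  a given value. The reduction has only three bidders, where the
  original has a number that grows with the input. It also gives
  hardness for the larger factor $m/c-m^{\varepsilon}$.
\end{abstract}

\section{Introduction}

Search engines sell advertising space through repeated auctions, in
which a winner's payment is set by the next bid below its
own~\cite{Edelman07,Varian07}. Advertisers also have budgets, so the
outcome of one auction affects what can be earned in later ones. Azar,
Birnbaum, Karlin and Nguyen~\cite{Azar08,Azar09} formulated the {\em
Second-Price Ad Auctions} problem to study this interaction. In their
model the search engine picks two participants for each keyword, and
every bid is capped by its bidder's remaining budget.

Their main result is that this problem has essentially no approximation
algorithm beyond the trivial one. If there are $m$ keywords and every
bid is at most $1/c$ of its bidder's budget, then selling only the $c$
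most valuable keywords gives an $m/c$-approximation. They show that
replacing $c$ by any larger constant in this guarantee is
NP-hard~\cite[Theorem~1]{Azar08}. The purpose of this paper is to give
a short proof of that hardness theorem.

\subsection{Our Results}

We prove the theorem for the full range of constants, using instances
with three bidders (Theorem~\ref{thm:main} in
Section~\ref{sec:hardness}). The only outside fact used is the
NP-hardness of SUBSET SUM.

The simplification comes from one keyword. Suppose that bidder $d$ bids
$2$ on it, that bidder $f$ bids $1$, and that $d$'s remaining budget is
an integer $r$. If $r\ge 2$, then $f$ cannot beat $d$. If $r=0$, then
$f$ can beat $d$ but pays nothing. Hence $f$ can be charged if and only
if $r=1$. This is an equality test, which is just what SUBSET SUM asks
for. A gadget of Azar et al.\ then turns this one unit of payment into
the required gap in revenue.

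Changing one parameter of the reduction raises the hardness factor to
$m/c-m^{\varepsilon}$, for any constant $\varepsilon>0$
(Theorem~\ref{thm:sharper}).

\subsection{Related Work}

The closest work is the original proof~\cite{Azar08}, which reappears
in~\cite{Azar09} and is the only earlier proof that we know of. It
reduces from PARTITION with two parts of equal cardinality, and turns
$n$ items into an instance with $n^2+4$ bidders. We take two ideas from
it. The first is to let a capped bid set the price of a small payment
by a key bidder $f$. The second is the final block of keywords, on which
$f$ slightly outbids a rival and which is lucrative only if that small
payment was made. (We merge their $n^2$ rivals into one.)

The difference lies in how the hard problem is encoded. Azar et al.\
use a capped bid as a one-sided test, which certifies that a bidder has
spent {\em at least} a certain amount. To force an equality, they let
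two bidders compete for the same items and test both. They also shift
the weights, and use a counting argument to recover first the
cardinalities and then the weights of the two parts. The equality test
removes the second tested bidder, the second test, the shift, the
cardinality constraint and the counting argument.

Encoding items as keywords and a target sum as a budget is standard.
Lehmann, Lehmann and Nisan~\cite{Lehmann06} do so to show that the
first-price version of the problem is NP-hard. That version has a
$4/3$-approximation~\cite{Chakrabarty08,Srinivasan08}. Later work on
the second-price model has concentrated on bids in
$\{0,1\}$~\cite{Fernandes14,Pinchasi25}, a special case also treated
in~\cite{Azar08} that we do not consider here.

\section{Model and Notation}\label{sec:model}

We use the model of~\cite{Azar08}. An instance of Second-Price Ad
Auctions (2PAA) has a sequence of $m$ keywords, a budget $B_v$ for each
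bidder $v$, and a bid $b_{u,v}\ge 0$ for each keyword $u$ and bidder
$v$. The whole instance is known in advance, and the keywords are
processed in order.

When $u$ is processed, the {\em current bid} of $v$ is the smaller of
$b_{u,v}$ and $v$'s remaining budget. A solution names two distinct
bidders for $u$, a {\em winner} and a {\em second-price bidder}, such
that the winner's current bid is at least that of the second-price
bidder. (In a tie, either may be the winner.) The winner pays the
current bid of the second-price bidder out of its remaining budget, and
no other budget changes. In particular, nobody pays more than its own
current bid, so budgets stay nonnegative. The {\em value} of a solution
is the sum of all payments, and it is to be maximized.

For an integer $c\ge1$, 2PAA($c$) is the restriction of 2PAA to
instances in which $b_{u,v}\le B_v/c$ for all $u$ and $v$. An
$\alpha$-approximation returns a solution whose value is at least
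$1/\alpha$ times the optimum.

\section{Hardness of Approximation of 2PAA}\label{sec:hardness}

In this section, we prove the theorem of Azar et al.\ and then sharpen
its factor. The reduction has three stages. First, bidder $d$ spends a
subset sum. Next, one keyword charges bidder $f$ a single unit, which is
possible only if that sum hits the target. Finally, $f$ and a rich
bidder $h$ compete for many keywords of a large price $L$. If $f$ has
paid the unit, its budget comes down to exactly $L$, and it can make $h$
pay $L$ again and again. If not, its budget jumps from $L+1$ to $1$.

\begin{theorem}\label{thm:main}
For all constants $c'>c\ge 1$ with $c$ an integer, approximating
2PAA($c$) to a factor of $m/c'$ is NP-hard. This holds even when there
are only three bidders.
\end{theorem}

\begin{proof}
Since $c'>c$, we can fix a constant integer $q\ge2$ such that
\begin{equation}\label{eqn:q}
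c'(1-1/q) > c+1/q \enspace .
\end{equation}

We reduce from SUBSET SUM: given positive integers $w_1,\ldots,w_n$ and
$T$, decide whether some subset of the $w_i$'s sums to $T$. This problem
is NP-hard~\cite{Garey79}. We may assume that $n\ge c$ and that
$2,w_1,\ldots,w_n$ are all at most $T/c$. To arrange this, add $c$ items
of weight $M=2+\sum_i w_i$ and increase the target by $cM$. The answer
is unchanged, because a subset that omits a new item weighs less than
$cM$.

Let $W=\sum_i w_i$, and set
\[
m=q(n+1), \qquad N=m-n-1=(1-1/q)m, \qquad L=q(W+m) \enspace .
\]
Note that $N\ge n+1>c$. Create three bidders $d,f,h$ and $m$ keywords,
in the order $u_1,\ldots,u_n,e,g_1,\ldots,g_N$, with the following bids
and budgets.\footnote{Multiplying every entry by $c$ gives an equivalent
instance in integers.}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc|c}
 bidder & bid on $u_i$ & bid on $e$ & bid on $g_j$ & budget \\
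\hline
$d$ & $w_i$ & $2$ & $0$     & $T+1$ \\
$f$ & $0$   & $1$ & $L+1/c$ & $cL+1$ \\
$h$ & $w_i$ & $0$ & $L$     & $cmL$
\end{tabular}
\end{center}
The construction takes polynomial time, and each bid is at most $1/c$ of
the budget in its row. Bidder $h$ bids at most $L$ on each of the $m$
keywords, so its bids are never reduced.

We first show that a ``yes'' instance has a solution of value at least
$NL$. Let $\sum_{i\in S}w_i=T$. For $i\in S$, let $d$ win $u_i$ against
$h$ at price $w_i$. For $i\notin S$, let $h$ win $u_i$ against $f$ at
price $0$. This leaves $d$ with budget $1$, so $f$ can win $e$ against
$d$ at price $1$, after which $f$ has budget $cL$. Let $f$ win
$g_1,\ldots,g_{c-1}$ against $h$ at price $L$ each. Now $f$ has budget
exactly $L$, so $h$ can win every remaining $g_j$ against $f$ at price
$L$. Thus all $N$ keywords $g_j$ sell for $L$.

We now show that in a ``no'' instance every solution has value at most
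$(c+1/q)L$. On each $u_i$, bidder $d$ pays $0$ or $w_i$. These payments
cannot sum to $T$, so when $e$ arrives, $d$'s budget is a nonnegative
integer other than $1$. Its current bid on $e$ is therefore $0$ or $2$.
In either case $f$ pays nothing on $e$, and $f$ also pays nothing on the
$u_i$'s, where it bids $0$.

On each $g_j$, bidder $f$ pays $0$ or $L$. Hence its budget always lies
in $\{1,L+1,\ldots,cL+1\}$, and its current bid on $g_j$ is either $1$
or $L+1/c$. Bidder $h$ cannot win against the latter, so $h$ pays at
most $1$ on each $g_j$. The keywords $g_j$ thus earn at most $cL$ from
$f$, at most $N$ from $h$, and nothing from $d$. The earlier keywords
earn at most $W+1$, so the value is at most
\[
cL+N+W+1 \;\le\; cL+W+m \;=\; (c+1/q)L \enspace .
\]

On a ``yes'' instance, an $m/c'$-approximation returns a solution of
value at least $c'NL/m=c'(1-1/q)L$. By (\ref{eqn:q}), this exceeds the
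value of every solution in a ``no'' instance. The approximation would
therefore decide SUBSET SUM.
\end{proof}

The two bounds on the value hold for every integer $q\ge2$, and nothing
forces $q$ to be a constant. Letting it grow gives the following.

\begin{theorem}\label{thm:sharper}
For every constant integer $c\ge1$ and every constant $\varepsilon>0$,
approximating 2PAA($c$) with three bidders to a factor of
$\max\{1,\,m/c-m^{\varepsilon}\}$ is NP-hard.
\end{theorem}

\begin{proof}
Fix an integer $k\ge1$ with $(k+1)\varepsilon\ge2$, and use the same
reduction with $q=(n+1)^k$. It still takes polynomial time, and
$m^{\varepsilon}\ge(n+1)^2\ge 2(n+1)=2m/q$. The ratio between the two
bounds is
\[
\frac{N}{c+1/q}
=\frac{m}{c}-\frac{m(c+1)}{c(cq+1)}
>\frac{m}{c}-\frac{2m}{q}
\ge\frac{m}{c}-m^{\varepsilon} \enspace .
\]
This ratio also exceeds $1$, because $N\ge c+1$.
\end{proof}

\section{Conclusion}

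The inapproximability of Second-Price Ad Auctions follows from SUBSET
SUM with one bidder to choose a subset, one to test its sum, and one to
pay for a successful test. Our reduction uses all three. It leaves open
how well the problem can be approximated with two bidders.

\end{document}
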